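\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oN}{\overline{\nabla}}
\newcommand{\oR}{\overline{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title[The Hijazi--Montiel--Zhang Inequality]
{An Elementary Proof of the Hijazi--Montiel--Zhang Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lower bound of Hijazi, Montiel and Zhang for the Dirac operator of a
bounding hypersurface is proved, with its equality case, without the
theory of elliptic boundary problems. The proof consists of one integral
identity and one smoothing argument. It also determines the first
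eigenspace when the eigenvalue is zero, where the original statement has
to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

The classical lower bounds for the Dirac operator of a closed spin
manifold are intrinsic, and are expressed through its scalar curvature.
An extrinsic bound was found by Hijazi, Montiel and Zhang
\cite[Theorem 6]{HMZ}. If $\Sigma^n$ has mean curvature $H\ge0$ and bounds
a compact spin domain $\Omega$ of nonnegative scalar curvature, then its
lowest nonnegative Dirac eigenvalue satisfies
$$
\lambda_1\ge\frac n2\inf_\Sigma H,
$$
and equality forces $\Omega$ to carry a parallel spinor.

The known proofs insert a suitable solution of a Dirac equation on
$\Omega$ into the integrated Schr\"odinger--Lichnerowicz formula. The
difficulty is to produce this solution, and two methods have been used.

The first one works with conditions of Atiyah--Patodi--Singer type. The
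original argument has a gap, pointed out in \cite[Remark 3.4]{CHZ}. B\"ar
\cite[Appendix A]{Ba} gave a complete proof by an index computation based
on the general theory of \cite{BB} (see also \cite{BTW}).

The second one works with the local MIT bag condition
$i\gamma(N)\psi=\pm\psi$. It goes back to \cite{HMZ2}, and was developed by
Hijazi and Montiel \cite{HM} and recently by Raulot \cite{Ra}. These two
papers are the closest to the present one. Both take from \cite{BB} the
Fredholm property, the description of the adjoint problem and the
regularity up to the boundary.

Here we keep the local condition and show that the general theory can be
dispensed with. We write the integral formula as a sum of squares,
Identity (\ref{key}), which contains the inequality and its equality case
at once. A special case of the same identity is an a priori estimate. This
estimate, applied to the mollifications of a reflected spinor, gives the
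harmonic spinor that we need (see Proposition \ref{solve}). The mollifier
estimate is due to Friedrichs \cite{Fr}. Reflection was applied to the MIT
bag model in $\R^3$ by Arrizabalaga, Le Treust and Raymond \cite{ALR}, and
is a local form of the doubling construction of \cite{BW}. Both steps are
carried out in full below, and the main result (Theorem \ref{main}) then
follows in a few lines.

Finally, we look at minimal hypersurfaces. According to \cite{HMZ}, in the
equality case every first eigenspinor is the restriction of a parallel
spinor. We prove this for $\lambda_1>0$. For $\lambda_1=0$ it is false, and
Proposition \ref{minimal} gives the correct eigenspace.

\section{Preliminaries}

Throughout, $\Omega$ is a compact connected Riemannian spin manifold of
dimension $n+1\ge2$, for instance a domain in a larger spin manifold. Its
boundary $\Sigma$ is smooth and nonempty, and may be disconnected. We write
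$\oR$ for the scalar curvature, $\bS\Omega$ for the spinor bundle, $\oN$ for
the Levi-Civita connection, $\gamma$ for Clifford multiplication, under
which vectors act by skew-Hermitian endomorphisms, and
$\oD=\sum_i\gamma(e_i)\oN_{e_i}$ for the Dirac operator. Let $N$ be the inner
unit normal, $AX=-\oN_XN$ the shape operator and
$H=\frac1n\operatorname{trace}A$ the mean curvature.

The bundle $\bS\Omega_{|\Sigma}$ carries the Clifford multiplication
$\gamma(X)\gamma(N)$ and the connection
$\nabla_X=\oN_X-\frac12\gamma(AX)\gamma(N)$. Its Dirac operator is
\begin{equation}\label{gauss}
D=\sum_{j=1}^n\gamma(e_j)\gamma(N)\nabla_{e_j}
 =\frac{nH}{2}-\gamma(N)\oD-\oN_N .
\end{equation}
This is the intrinsic Dirac operator $D_\Sigma$ if $n$ is even, and
$D_\Sigma\oplus(-D_\Sigma)$ if $n$ is odd. It is formally self-adjoint, with
discrete spectrum and smooth eigenspinors. The Hermitian involution
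$$
\chi=i\gamma(N)
$$
commutes with $\nabla_X$ and anticommutes with $\gamma(X)\gamma(N)$ for $X$
tangent to $\Sigma$, so that
\begin{equation}\label{anti}
D\chi=-\chi D .
\end{equation}
Hence the spectrum of $D$ is symmetric, and its lowest nonnegative
eigenvalue $\lambda_1$ is the least absolute value of an eigenvalue of
$D_\Sigma$.

The $L^2$ product and norm on $\Omega$ are denoted by $(\;,\;)$ and
$\|\;\|$, and those on $\Sigma$ carry the subscript $\Sigma$. The letter $C$
stands for various constants. Let $W^{1,2}$ be the completion of the space
of smooth spinor fields for the norm
$\|\psi\|_1^2=\|\psi\|^2+\|\oN\psi\|^2$. Restriction to the boundary is a
continuous map $W^{1,2}\to L^2(\Sigma)$, and the Poincar\'e inequality for
functions, applied to $|\psi|$, gives
\begin{equation}\label{poincare}
\|\psi\|^2\le C\big(\|\oN\psi\|^2+\|\psi\|_\Sigma^2\big).
\end{equation}
We define two Hilbert spaces $V_+$ and $V_-$ by
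$$
V_\pm=\text{closure in $W^{1,2}$ of }
\{\psi\text{ smooth on }\Omega\;:\;\chi\psi=\pm\psi\text{ on }\Sigma\}.
$$

\section{An Integral Identity for Bounding Hypersurfaces}

The divergence theorem yields Green's formula
\begin{equation}\label{green}
(\oD\psi,\xi)-(\psi,\oD\xi)=-(\gamma(N)\psi,\xi)_\Sigma ,
\end{equation}
which extends by continuity to $\psi,\xi\in W^{1,2}$. For smooth $\psi$ it
also yields
$(\oN^*\oN\psi,\psi)=\|\oN\psi\|^2+(\oN_N\psi,\psi)_\Sigma$. In view of
(\ref{gauss}), the Schr\"odinger--Lichnerowicz formula
$\oD^2=\oN^*\oN+\oR/4$ therefore integrates to the well-known Reilly type
formula
\begin{equation}\label{reilly}
\|\oD\psi\|^2=\int_\Omega\Big(|\oN\psi|^2+\frac{\oR}{4}|\psi|^2\Big)
+\int_\Sigma\frac{nH}{2}|\psi|^2-(D\psi,\psi)_\Sigma .
\end{equation}
Its last term can be computed exactly when $\psi$ differs from an
eigenspinor by an element of $V_+$ or of $V_-$.

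\begin{proposition}\label{identity}
Let $\lambda\in\R$ and let $\varphi$ be a smooth spinor field on $\Omega$,
possibly zero, with $D\varphi=\lambda\varphi$ on $\Sigma$. Then every
$\psi\in\varphi+V_\pm$ satisfies
\begin{equation}\label{key}
\begin{split}
\|\oD\psi\|^2={}&\int_\Omega\Big(|\oN\psi|^2+\frac{\oR}{4}|\psi|^2\Big)\\
&+\int_\Sigma\Big(\frac{nH}{2}-\lambda\Big)|\psi|^2
+\lambda\int_\Sigma|\psi-\varphi|^2 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous on $W^{1,2}$, so we may assume that
$\zeta=\psi-\varphi$ is smooth, with $\chi\zeta=\pm\zeta$ on $\Sigma$. By
(\ref{anti}), $\zeta$ and $D\zeta$ lie in opposite eigenspaces of $\chi$, and
so they are pointwise orthogonal. Since $D-\lambda$ is symmetric and
annihilates $\varphi$,
$$
\big((D-\lambda)\psi,\psi\big)_\Sigma
=\big((D-\lambda)\zeta,\zeta\big)_\Sigma=-\lambda\|\zeta\|_\Sigma^2 .
$$
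Substitute this in (\ref{reilly}).
\end{proof}

\section{A Local Boundary Problem for the Dirac Operator}

In this section we assume that $\oR\ge0$ and $H\ge0$. We begin with the a
priori estimate.

\begin{lemma}\label{apriori}
There is a constant $C$ such that $\|\psi\|_1\le C\|\oD\psi\|$ for all
$\psi\in V_\pm$.
\end{lemma}

\begin{proof}
Identity (\ref{key}) with $\varphi=0$ and $\lambda=0$ gives
$\|\oN\psi\|\le\|\oD\psi\|$. Since $\gamma(N)\psi=\mp i\psi$ on $\Sigma$,
formula (\ref{green}) with $\xi=\psi$ gives
$\|\psi\|_\Sigma^2\le2\|\oD\psi\|\,\|\psi\|$. So (\ref{poincare}) implies
$\|\psi\|_1^2\le C\|\oD\psi\|\,\|\psi\|_1$.
\end{proof}

The next lemma is the smoothing argument.

\begin{lemma}\label{reflect}
If an $L^2$ spinor field $\eta$ is orthogonal to $\oD V_\mp$, then
$\eta\in V_\pm$.
\end{lemma}

\begin{proof}
We take $\eta\perp\oD V_-$; for the other sign, replace $\chi$ by $-\chi$
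throughout. By a partition of unity, it is enough to prove that
$\theta\eta\in V_+$ when $\theta$ is a smooth real function supported in a
small chart.

Consider first a boundary chart. Take Fermi coordinates $x=(x_0,x')$ on a
half ball $B^+=B\cap\{x_0\ge0\}$, with all data smooth up to its closure,
and let $\mu\,dx$ be the volume element. Thus $x_0$ is the distance to
$\Sigma$, and $\grad x_0$ is a unit field which extends $N$ and is orthogonal
to $\grad x_j$ for $j\ge1$. Extend $\chi$ as $i\gamma(\grad x_0)$ and
trivialize $\bS\Omega$ by a unitary frame adapted to its two eigenbundles.
Then $\chi$ is a constant matrix, and $\oD$ agrees up to a term of order zero
with
$$
L=\sum_{j=0}^na_j\partial_j,\qquad a_j=\gamma(\grad x_j).
$$
Extend the $a_j$ to the whole ball $B$ as even functions of $x_0$. They are
then Lipschitz. Since $\chi$ commutes with $a_0$ and anticommutes with the
other $a_j$, the unitary involution
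$$
(Su)(x_0,x')=\chi\,u(-x_0,x')
$$
of $L^2(B,dx)$ satisfies $LS=-SL$. Note that a smooth $u$ with $Su=\pm u$
satisfies $\chi u=\pm u$ on $\{x_0=0\}$.

Let $w$ be the extension of $\theta\eta$ to $B$ with $Sw=w$. It has compact
support in $B$. For $u\in C_c^\infty(B)$, the spinor field
$\xi=\mu^{-1}\theta\,(u-Su)$ on $\Omega$ belongs to $V_-$. Hence
$(\eta,\oD\xi)=0$, and
\begin{align*}
\int_B\langle w,Lu\rangle\,dx
&=\int_{B^+}\langle w,Lu+SLu\rangle\,dx\\
&=\big(\eta,\;\mu^{-1}\theta\,L(u-Su)-\oD\xi\big).
\end{align*}
The derivatives of $u$ cancel in the last expression, whose modulus is
therefore at most $C\|u\|_{L^2(B)}$. As the $a_j$ are skew-Hermitian, this
says that the distribution $f=\sum_j\partial_j(a_jw)$ belongs to $L^2$.

Now let $\rho_\varepsilon(z)=\varepsilon^{-n-1}\rho(z/\varepsilon)$ be a
radial mollifier and put $w_\varepsilon=\rho_\varepsilon*w$, with
$\varepsilon$ small. Then $w_\varepsilon\in C_c^\infty(B)$ and
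$Sw_\varepsilon=w_\varepsilon$, so the restriction of $w_\varepsilon$ to $B^+$
defines an element of $V_+$. Moreover,
$$
(Lw_\varepsilon-\rho_\varepsilon*f)(x)
=\sum_j\int\big(a_j(x)-a_j(y)\big)\,
(\partial_j\rho_\varepsilon)(x-y)\,w(y)\,dy .
$$
The right side is dominated by $C\,k_\varepsilon*|w|$, where
$k_\varepsilon(z)=|z|\,|d\rho_\varepsilon(z)|$ has integral independent of
$\varepsilon$. By Young's inequality, $Lw_\varepsilon$ is bounded in $L^2$ as
$\varepsilon\to0$, and hence so is $\oD w_\varepsilon$. By Lemma
\ref{apriori}, $w_\varepsilon$ is bounded in the Hilbert space $V_+$, where a
subsequence converges weakly. Since $w_\varepsilon\to\theta\eta$ in
$L^2(\Omega)$, we conclude that $\theta\eta\in V_+$.

In an interior chart $B$, with any coordinates and any unitary frame, the
same argument applies without reflection: take $w=\theta\eta$ and
$\xi=\mu^{-1}\theta u$.
\end{proof}

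\begin{proposition}\label{solve}
The operators $\oD:V_\pm\to L^2(\Omega)$ are bijective. Consequently, for
every smooth spinor field $\varphi$ on $\Omega$, there exist
$\psi_\pm\in\varphi+V_\pm$ with $\oD\psi_\pm=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{apriori}, both operators are injective and have closed range.
Let $\eta$ be orthogonal to $\oD V_\pm$. Then $\eta\in V_\mp$ by Lemma
\ref{reflect}. Formula (\ref{green}) gives $(\oD\eta,\xi)=(\eta,\oD\xi)=0$ for
all smooth $\xi$ vanishing on $\Sigma$. So $\oD\eta=0$, and $\eta=0$ by Lemma
\ref{apriori}. This proves surjectivity. For the last assertion, add to
$\varphi$ the solution $\zeta\in V_\pm$ of $\oD\zeta=-\oD\varphi$.
\end{proof}

\section{The Extrinsic Lower Bound}

We can now prove the theorem of Hijazi, Montiel and Zhang.

\begin{theorem}\label{main}
Let $\Omega$ be a compact connected Riemannian spin manifold of dimension
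$n+1$ with $\oR\ge0$, whose boundary $\Sigma$ has mean curvature $H\ge0$ for
the inner normal. Then
\begin{equation}\label{bound}
\lambda_1\ge\frac n2\inf_\Sigma H .
\end{equation}
In case of equality, $\Omega$ carries a nonzero parallel spinor and is Ricci
flat, and $H$ is constant. If in addition $\lambda_1>0$, then
$\ker(D-\lambda_1)$ is the space $\cP$ of restrictions to $\Sigma$ of parallel
spinors on $\Omega$.
\end{theorem}

\begin{proof}
Suppose that $\lambda_1\le\frac n2\inf_\Sigma H$. We have to show that
equality holds, with the stated consequences. Let $\varphi\ne0$ be any
eigenspinor for $\lambda_1$, extend it smoothly to $\Omega$, and take
$\psi_\pm$ from Proposition \ref{solve}. For $\psi=\psi_\pm$ and
$\lambda=\lambda_1$, the left side of (\ref{key}) is zero and every term on the
right is nonnegative. Hence $\oN\psi_\pm=0$ and
\begin{equation}\label{vanish}
\Big(\frac{nH}{2}-\lambda_1\Big)\psi_\pm=0,\qquad
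\lambda_1(\psi_\pm-\varphi)=0\qquad\text{on }\Sigma .
\end{equation}
In a local frame, the equation $\oN\psi_\pm=0$ expresses all first
derivatives of $\psi_\pm$ as smooth matrices applied to $\psi_\pm$. So these
spinor fields are smooth and parallel, and have constant length.

They are not both zero, since otherwise $\varphi\in V_+\cap V_-$ would vanish
on $\Sigma$. Thus one of them vanishes nowhere, and the first equation in
(\ref{vanish}) gives $nH/2\equiv\lambda_1$. This proves (\ref{bound}) and the
constancy of $H$. The curvature $\mathcal R$ of $\bS\Omega$ annihilates a
parallel spinor, so the standard identity
$\sum_i\gamma(e_i)\mathcal R(e_i,X)=\frac12\gamma(\overline{\rm Ric}\,X)$
shows that $\Omega$ is Ricci flat.

Finally, $\cP\subset\ker(D-\lambda_1)$ by (\ref{gauss}). If $\lambda_1>0$, the
second equation in (\ref{vanish}) gives $\varphi=\psi_+$ on $\Sigma$, which is
the opposite inclusion.
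\end{proof}

\begin{remark}
In \cite{HM,Ra}, the term $(D\psi,\psi)_\Sigma$ is split along the eigenbundles
of $\chi$ and then estimated, under the assumption $H>0$. Identity
(\ref{key}) is an exact form of that step, and it needs no preliminary proof
that $\ker D=0$. Since no derivative occurs in its boundary terms, it applies
directly to a $W^{1,2}$ solution. This is why we need no fractional Sobolev
spaces and no smoothness of harmonic spinors. Spectral projections, index
theory and unique continuation are not used either.
\end{remark}

\section{Minimal Bounding Hypersurfaces}

It remains to describe the first eigenspace when $\lambda_1=0$. In that case
equality necessarily holds in (\ref{bound}), so that $H\equiv0$ and
$\cP\ne0$.

\begin{proposition}\label{minimal}
Under the assumptions of Theorem \ref{main}, if $\lambda_1=0$, then there is an
$L^2$-orthogonal decomposition
$$
\ker D=\cP\oplus\gamma(N)\cP .
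$$
\end{proposition}

\begin{proof}
Both summands lie in $\ker D$ by (\ref{gauss}) and (\ref{anti}), and they are
orthogonal by (\ref{green}). Given $\varphi\in\ker D$, the proof of Theorem
\ref{main} provides parallel spinors $\psi_\pm$ such that
$\chi(\varphi-\psi_\pm)=\pm(\varphi-\psi_\pm)$ on $\Sigma$. Subtracting these
two equations, we get
\[
2\varphi=(\psi_++\psi_-)+i\gamma(N)(\psi_--\psi_+).\qedhere
\]
\end{proof}

\begin{remark}
So $\dim\ker D=2\dim\cP$ whenever $\lambda_1=0$, and the equality
$\ker(D-\lambda_1)=\cP$ stated in \cite[Theorem 6]{HMZ} for the equality case
holds precisely when $\lambda_1>0$. The case $\lambda_1=0$ does occur. Take the
flat domain $\Omega=T^2\times[0,1]$ in $T^2\times\R$, with the trivial spin
structure. A spinor field which is a nonzero constant on one boundary torus
and zero on the other lies in $\ker D$, but it is not the restriction of a
parallel spinor.
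\end{remark}

\end{document}
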